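\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\cK}{\mathcal K}

\begin{document}

\begin{center}
\Large\bf Separating Hidden Bias from Unknown Overt Bias: Exact and Optimal Sensitivity Analysis for Matched Observational Studies
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A matched observational study is exposed to \textit{overt bias}, because matching is inexact, and to \textit{hidden bias}, because some confounders are unmeasured. Rosenbaum's sensitivity parameter $\Gamma$ is intended to describe only the latter. Current methods either let $\Gamma$ absorb both biases or rely on an estimate of the overt bias. We show that neither perfect mean balance nor a fitted logistic propensity score protects the usual analysis, and we then remove the overt bias without estimating it. The effect of the measured confounders on treatment is assumed only to lie in a convex class, which may be unbounded and of any dimension. We construct a $p$-value for Fisher's sharp null that is valid in finite samples, with $\Gamma$ bounding hidden bias alone. Its worst case over both biases is the value of one convex program. For finite-dimensional linear classes and for compact classes, a single test built from such $p$-values attains the largest design sensitivity and Bahadur slope among all valid tests. For linear classes, the construction also attains the local power envelope. It further yields a balance condition under which the classical McNemar bound survives inexact matching. Validity and convexity extend to strata of any size and, under an outcome model, to arbitrary matching algorithms.
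\end{abstract}

\noindent{\it Keywords:} Bahadur efficiency; Design sensitivity; E-value; Inexact matching; Rosenbaum bounds.

\section{Introduction}

A sensitivity analysis asks how strong an unmeasured confounder would have to be to explain an association. In Rosenbaum's model (Rosenbaum, 1987, 2002), the log odds of treatment are $\kappa(\mathbf x)+u\log\Gamma$, where $\mathbf x$ is measured, $u\in[0,1]$ is unmeasured, and the function $\kappa$ is unknown. Exact matching cancels $\kappa$. It thereby delivers finite-sample inference in which $\Gamma$ refers to $u$ alone. With several continuous confounders, however, matching is inexact, and the remaining differences can invalidate inference even in large samples (S\"avje, 2022; Guo and Rothenh\"ausler, 2023; Jin, 2026).

Two responses are available. The first lets $\Gamma$ bound the total of overt and hidden bias. Heng, Shen and Wang (2023) strengthened this approach by excluding assignment probabilities that conflict with the observed imbalance, but the resulting $\Gamma$ does not say how much \textit{unmeasured} confounding a finding can withstand. The second estimates the overt bias (Pimentel and Huang, 2024; Li, 2025; Heng, Shen and Guo, 2026). Validity then depends on the accuracy of the estimate, and $\kappa$ is not identified when hidden bias is present.

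In this work, we show that the two benefits of exact matching, finite-sample validity and a $\Gamma$ that means hidden bias, can both be kept when matching is inexact and $\kappa$ is unknown. The key is a family of statistics that eliminates $u$ by one inequality, is log-convex in $\kappa$, and contains the least favorable likelihood ratios. The approach has four properties. (i) \textbf{Exact Validity:} The Type-I error rate is at most the nominal level at every sample size, whenever $\kappa$ lies in a specified convex class (Theorem~\ref{thm:valid}). No overlap condition, external sample or convergence rate is needed. (ii) \textbf{Convex Computation:} The worst-case $p$-value is found by maximizing one concave function (Theorem~\ref{thm:convex}). (iii) \textbf{Optimal Power:} Under conditions on the size of the class, no valid test has a larger design sensitivity, Bahadur slope or local power (Theorems~\ref{thm:finite}--\ref{thm:local}). (iv) \textbf{General Designs:} These results cover pair matching, multiple controls and full matching. Section~\ref{sec:general} extends (i) and (ii) to stratification and to matching algorithms that depend on the treatment assignments.

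\section{Review}

\subsection{An Inexactly Matched Observational Study}

There are $I$ matched sets. Set $i$ has $n_i$ units, of which $m_i$ are treated, with $\min\{m_i,n_i-m_i\}=1$. Unit $j$ has treatment $Z_{ij}$, measured confounders $\mathbf x_{ij}$, unmeasured confounder $u_{ij}\in[0,1]$, and potential outcomes $Y_{ij}(0),Y_{ij}(1)$. Let $J_i$ be the index of the treated unit if $m_i=1$, and of the control otherwise. Let $\mathcal F$ collect the confounders, the potential outcomes and the $(n_i,m_i)$. Let $W_i$ collect $(n_i,m_i)$ and the measured confounders and observed outcomes of set $i$, with units labeled without reference to treatment. We test $H_0:Y_{ij}(1)=Y_{ij}(0)$ for all $i,j$, under which the $W_i$ are fixed by $\mathcal F$. Other sharp nulls reduce to $H_0$ by adjusting the outcomes.

Write $\gamma=\log\Gamma\ge0$. Suppose that treatments are independent with log odds $\kappa(\mathbf x_{ij})+\gamma u_{ij}$, and regard the sets as fixed. Conditioning on the $m_i$ gives
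\begin{equation}\label{eq:model}
\pr(J_i=j\mid\mathcal F)=p_{ij}(\kappa,u)=\frac{\exp(\kappa_{ij}+\gamma u_{ij})}{\sum_k\exp(\kappa_{ik}+\gamma u_{ik})}.
\end{equation}
Here $\kappa_{ij}=\kappa(\mathbf x_{ij})$ if $m_i=1$. Otherwise $\kappa_{ij}=-\kappa(\mathbf x_{ij})$, and $1-u_{ij}$ is renamed $u_{ij}$.

\begin{assumption}[Rosenbaum's Model with Unknown Overt Bias]\label{as:model}
Given $\mathcal F$, the $J_i$ are independent and satisfy (\ref{eq:model}) for some $u_{ij}\in[0,1]$ and some $\kappa$ in a specified convex class $\cK$.
\end{assumption}

A $p$-value $P$ is \textit{valid} if $\pr(P\le\alpha\mid\mathcal F)\le\alpha$ for all $\alpha$ whenever $H_0$ and Assumption~\ref{as:model} hold. Examples of $\cK$ are all linear combinations of given features, all monotone functions, and a H\"older ball. The choice $\cK=\{0\}$ gives the usual Rosenbaum bounds $p_{ij}/p_{ik}\le\Gamma$. Some restriction on $\kappa$ is unavoidable: if the $\mathbf x_{ij}$ are distinct and $\kappa$ is arbitrary, (\ref{eq:model}) produces all positive assignment probabilities. If $\kappa$ differs from a member of $\cK$ by a function whose range has length $\epsilon$, Assumption~\ref{as:model} still holds with $\Gamma e^{\epsilon}$ in place of $\Gamma$.

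\subsection{Existing Treatments of Overt Bias}

When $\Gamma=1$ and $\cK$ is linear, Rosenbaum (1984) removes $\kappa$ by conditioning on a sufficient statistic. With continuous confounders, that conditional distribution is typically degenerate. Pimentel and Huang (2024) use an estimated propensity score instead. The marginal propensity score determines $\kappa(\mathbf x)$ only to within $\gamma$, so their sensitivity bound involves $\Gamma^2$; see the comparison in Li (2025). Li (2025) estimates an outcome density from external data. Heng, Shen and Guo (2026) account for estimation error asymptotically, in a sensitivity model centered at the marginal propensity score.

In applications, it is common to check that covariate means are balanced and then proceed as though matching were exact. The next result shows that this practice, and the use of a logistic fit in place of $\kappa$, can fail by an arbitrarily large factor.

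\begin{proposition}\label{prop:fail}
For any $1<\Gamma\le\Gamma'<\infty$, there is a distribution of independent pairs with binary outcomes that satisfies $H_0$ and Assumption~\ref{as:model} at $\Gamma$, with one covariate and $\kappa(x)=\beta x$, such that:
(a) the expected treated-minus-control difference in $x$ is zero; and
(b) McNemar's sensitivity analysis at $\Gamma'$ rejects with probability tending to one, whether or not its assignment odds are multiplied by the odds fitted by conditional logistic regression.
\end{proposition}

The mechanism is a form of bias amplification (Ding, VanderWeele and Robins, 2017). The two biases offset each other in the balance table but add up in the pairs that drive the test.

\section{Sensitivity Analysis Under Unknown Overt Bias}\label{sec:method}

The construction has three steps. All proofs are in Appendix A.

\textit{\textbf{Step 1: Eliminating the hidden bias within each matched set.}} Choose \textit{transfer weights} $a_{ijk}\ge0$ with $a_{ijj}=0$ and $\sum_k a_{ijk}\le1$. They may depend on $W_1,\dots,W_I$ and on $\Gamma$, but not on the $J_i$. They describe the alternative of interest, which moves a fraction $a_{ijk}$ of the probability of $J_i=j$ to $J_i=k$. For each $\kappa\in\cK$, define
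\begin{equation}\label{eq:e}
e_i(\kappa)=1-\sum_k a_{iJ_ik}+\frac1\Gamma\sum_k a_{ikJ_i}\exp(\kappa_{ik}-\kappa_{iJ_i}).
\end{equation}

\begin{lemma}\label{lem:e}
Under $H_0$ and Assumption~\ref{as:model}, at the true $\kappa$, the $e_i(\kappa)$ are nonnegative and independent given $\mathcal F$, and $E\{e_i(\kappa)\mid\mathcal F\}\le1$.
\end{lemma}

A useful choice of weights is the one that carries a positive probability vector $p$ to a probability vector $q$:
\begin{equation}\label{eq:a}
a_{jk}(p,q)=\frac{(p_j-q_j)_+\,(q_k-p_k)_+}{p_j\sum_l(q_l-p_l)_+},
\end{equation}
with $a(p,p)=0$. Every conventional sum statistic arises in this way. Let a set have scores $s_j$, and let $p$ maximize their expectation under the Rosenbaum bounds, with maximum $\mu$. Taking $q_j=p_j\{1+c(s_j-\mu)\}$ for small $c>0$ gives $e(0)=1+c(s_J-\mu)$; see Lemma~\ref{lem:transfer}(a).

\textit{\textbf{Step 2: Combining the sets into a $p$-value for each candidate $\kappa$.}} Let $\xi_0,\dots,\xi_I$ be independent unit exponential variables. For fixed $e\in[0,\infty)^I$, the statistic of Gaffke (2005) is
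\begin{equation}\label{eq:G}
G(e)=\pr\Big\{\sum_{i=1}^I(e_i-1)\xi_i\le\xi_0\Big\}.
\end{equation}
We use the following result of Vlassis and Thomas (2026, Theorem 1): \textit{if $X_1,\dots,X_I$ are independent and nonnegative with $E(X_i)\le1$, then $\pr\{G(X)\le\alpha\}\le\alpha$ for all $\alpha\in[0,1]$.}

\textit{\textbf{Step 3: Finding the worst case over the overt bias.}} With $e(\kappa)=(e_1(\kappa),\dots,e_I(\kappa))$, we report
\begin{equation}\label{eq:P}
P_\Gamma=\sup_{\kappa\in\cK}G\{e(\kappa)\}.
\end{equation}

\begin{theorem}\label{thm:valid}
For every $I$, $\Gamma$, $\cK$ and choice of transfer weights, $P_\Gamma$ is valid.
\end{theorem}

No part of the significance level is spent on a confidence set for the nuisance parameter, in contrast to the method of Berger and Boos (1994). Maximizing an exact $p$-value over many nuisance parameters is usually a nonconvex problem. Here it is convex.

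\begin{theorem}\label{thm:convex}
For every dataset and fixed transfer weights, $\log G\{e(\kappa)\}$ is jointly concave in $(\kappa,\gamma)$. Hence (\ref{eq:P}) is a convex program. Given $e(\kappa)$, the value of $G$ is computed exactly in $O(I^2)$ arithmetic operations.
\end{theorem}

For McNemar's test and the sign test, there is a closed-form bound. In each pair with unequal outcomes, give weight one to the transfer from the unit with the lower outcome to the unit with the higher outcome. Set all other weights to zero. Let $\mathcal A$ be the collection of pairs in which the treated unit has the higher outcome, and let $r$ count the pairs in which the control does. Let $\Delta_i(\kappa)$ be the treated-minus-control difference in $\kappa(\mathbf x)$.

\begin{corollary}\label{cor:mcnemar}
Let $w_i\in[0,1]$ for $i\in\mathcal A$, with $k=\sum_{\mathcal A}w_i>0$. Suppose that $\sum_{\mathcal A}w_i\Delta_i(\kappa)\le bk$ for all $\kappa\in\cK$. Then
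\[
P_\Gamma\le\pr\Big\{\operatorname{Beta}(k,r+1)\le\frac{\Gamma e^b}{1+\Gamma e^b}\Big\}.
\]
The right side is therefore a valid $p$-value, even if $w$ and $b$ are chosen after seeing all the data.
\end{corollary}

With all $w_i=1$, the right side is Rosenbaum's binomial bound at $\Gamma e^b$. Thus overt bias enters through its \textit{average over the pairs that favor treatment}, rather than through its maximum over all pairs. If $\cK$ is linear and its features have equal treated and control means within $\mathcal A$, the classical $p$-value at $\Gamma$ needs no correction, however dissimilar the paired units are. Otherwise, a linear program finds weights that balance $\mathcal A$ and maximize $k$. Proposition~\ref{prop:fail} shows that balance over all pairs is not a substitute.

\begin{remark}[Connections with the E-Value Literature]
Minimizing an e-value over a nuisance parameter is the principle of universal inference (Wasserman, Ramdas and Balakrishnan, 2020). The preprint \textit{Gaffke likelihood ratio test and universal inference} (2026) combines that principle with $G$, and also uses a concavity property of $G$ and an $O(I^2)$ recursion. We claim no novelty for these properties of $G$. The obstacle here is $u$, which has one coordinate per unit. Maximizing the likelihood over $u$ sets $u_{iJ_i}=1$ in every set and can lose a constant factor per set. The statistics (\ref{eq:e}) avoid this loss while remaining log-convex in $\kappa$. Comparing a model with its image under a Markov step also underlies minimum probability flow (Sohl-Dickstein, Battaglino and DeWeese, 2011). Least favorable likelihood ratios go back to Huber (1965), and their role for e-values is developed by Gr\"unwald, de Heide and Koolen (2024).
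\end{remark}

\begin{remark}[The Role of Gaffke's Statistic]
If $G(e)$ is replaced by the larger quantity $\min(1,1/\prod_ie_i)$, validity follows from Markov's inequality. Concavity and Theorems~\ref{thm:finite} and \ref{thm:slope} continue to hold. Only Corollary~\ref{cor:mcnemar} and Theorem~\ref{thm:local} need $G$ itself.
\end{remark}

\section{Optimality of the Proposed Approach}\label{sec:power}

We now compare (\ref{eq:P}) with all valid procedures, including those that are computationally infeasible. Write $\KL(q\,\|\,p)=\sum_jq_j\log(q_j/p_j)$.

\subsection{A Finite-Sample Comparison}

Condition on the $W_i$. Under the alternative, let the $J_i$ be independent with probability vectors $q_i$. Suppose that the set of vectors $\{(\kappa_{ij}):\kappa\in\cK\}$ is compact. Let $\bar p_i$ be probabilities that attain
\[
D_I=\min_{\kappa,u}\sum_i\KL\{q_i\,\|\,p_i(\kappa,u)\}.
\]
With independent uniform signs $\varepsilon_i$, define the Rademacher complexity of the within-set differences by
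\[
R_I=\max_{(j_i,k_i)_{i\le I}}E\sup_{\kappa\in\cK}\sum_i\varepsilon_i(\kappa_{ik_i}-\kappa_{ij_i}).
\]

\begin{theorem}\label{thm:finite}
Every valid $p$-value $P$ satisfies $E_q(-\log P)\le D_I+1+2\log(D_I+2)$. With the weights $a(\bar p_i,q_i)$,
\[
E_q(-\log P_\Gamma)\ge D_I-2R_I.
\]
\end{theorem}

Exact matching gives $R_I=0$. If $\mathbf x\in[0,1]^K$ and $\kappa(\mathbf x)=\beta^\top\mathbf x$ with $\|\beta\|_1\le B$, the standard maximal inequality gives $R_I\le B\{2I\log(2K)\}^{1/2}$. The gap between the two bounds is then $o(I)$ whenever $D_I=O(I)$ and $B^2\log(2K)=o(I)$. This allows far more confounders than matched sets.

\subsection{Design Sensitivity and Bahadur Slope}

The weights in Theorem~\ref{thm:finite} depend on the alternative. Under repeated sampling, this dependence can be removed.

\begin{assumption}[Sampling Conditions for the Power Analysis]\label{as:iid}
The $(W_i,J_i)$ are independent copies of $(W,J)$, where $W$ is finite-dimensional, set sizes are bounded, and $q_j(W)=\pr(J=j\mid W)>0$. The class $\cK$ is either (a) $\{\beta^\top\psi(\cdot):\beta\in\mathbb R^K\}$ for a bounded feature map $\psi$, or (b) a convex set of bounded measurable functions that is compact in the supremum norm.
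\end{assumption}

Define
\begin{align*}
D(\Gamma)&=\inf_{\kappa\in\cK}E\Big[\min_u\KL\{q(W)\,\|\,p(\kappa,u)\}\Big],\\
\log\widetilde\Gamma&=\inf_{\kappa\in\cK}\ \operatorname*{ess\,sup}_W\ \max_{j,k}\Big\{\log\frac{q_j(W)}{q_k(W)}-\kappa_j+\kappa_k\Big\}.
\end{align*}
A \textit{rule} maps $W$ to transfer weights. List all rules that, for each value of $(n,m)$, are rational and constant on each of finitely many dyadic cubes and zero elsewhere. Let $P_\Gamma^{(l)}$ be (\ref{eq:P}) for the $l$th rule, and set
\[
P_\Gamma^{\rm ad}=\min\Big\{1,\ \min_{l\le I}\,l(l+1)P_\Gamma^{(l)}\Big\}.
\]

\begin{theorem}\label{thm:slope}
The $p$-value $P_\Gamma^{\rm ad}$ is valid. For every distribution satisfying Assumption~\ref{as:iid}:
\begin{enumerate}
\item[(a)] $-I^{-1}\log P_\Gamma^{\rm ad}\to D(\Gamma)$ in probability.
\item[(b)] Any sequence of valid $p$-values $P_I$ satisfies $\pr\{-I^{-1}\log P_I>D(\Gamma)+\epsilon\}\to0$ for all $\epsilon>0$.
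\item[(c)] If $\Gamma<\widetilde\Gamma$, the power of $P_\Gamma^{\rm ad}$ tends to one. If $\Gamma\ge\widetilde\Gamma$, no valid test has power above its level.
\end{enumerate}
\end{theorem}

Thus $\widetilde\Gamma$ is the largest possible design sensitivity (Rosenbaum, 2004), and $2D(\Gamma)$ is the largest possible Bahadur slope (Rosenbaum, 2015). The enumeration of rules serves to prove that one test attains both. In practice, one would estimate $q$ from a planning sample and apply (\ref{eq:a}), which does not affect validity.

\begin{remark}[An Example in Which Poor Matching Costs No Design Sensitivity]
Consider pairs with binary outcomes and $q_j\propto\exp\{\kappa^0(\mathbf x_j)+\tau Y_j\}$, where $\kappa^0\in\cK$ and $\tau>0$. Suppose that both discordant outcome patterns are possible given the covariates. Since $\max(|d+\tau|,|d-\tau|)\ge\tau$ for every $d$, with equality at $d=0$, we have $\widetilde\Gamma=e^\tau$. This is the design sensitivity under exact matching, regardless of the size of the within-pair differences in $\kappa^0$.
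\end{remark}

\subsection{Local Power}

Finite-sample tests are often conservative against alternatives at distance $I^{-1/2}$ from the null. We show that (\ref{eq:P}) need not be.

Let $Q^\circ$ satisfy Assumption~\ref{as:iid}(a), with conditional probabilities $p^\circ=p(\kappa^\circ,u^\circ)$ for some $\kappa^\circ\in\cK$ and $u^\circ=u^\circ(W)$. Let $\mathcal L$ be the Hilbert space of functions $g=g_J(W)$ with $E^\circ(g\mid W)=0$ and $\|g\|^2=E^\circ(g^2)<\infty$. To \textit{center} a function means to subtract its conditional mean given $W$. Let $\mathcal T\subset\mathcal L$ be the closure of the convex cone formed by the centered versions of
\begin{equation}\label{eq:cone}
s\{\kappa_J-\kappa_J^\circ+\gamma(u_J-u_J^\circ)\},\qquad s\ge0,\quad\kappa\in\cK,\quad u_j(W)\in[0,1].
\end{equation}
These are the directions that the two biases can imitate together. For bounded $h\in\mathcal L$, let $Q_I$ keep the law of $W$ and have conditional probabilities proportional to $p_j^\circ\exp(h_j/\sqrt I)$. Let $f$ be $h$ minus its projection onto $\mathcal T$. Let $\Phi$ be the standard normal distribution function, and put $z_\alpha=\Phi^{-1}(1-\alpha)$.

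\begin{theorem}\label{thm:local}
Let $\alpha\in(0,1)$ and $f\ne0$. The upper limit of the power against $Q_I$ of any sequence of valid level-$\alpha$ tests is at most $\Phi(\|f\|-z_\alpha)$. The function $f$ is bounded, and for any $c>0$ with $c\|f\|_\infty<1$, the weights $a\{p^\circ,p^\circ(1+cf)\}$ give
\[
Q_I(P_\Gamma\le\alpha)\to\Phi(\|f\|-z_\alpha).
\]
\end{theorem}

The weights here depend on $Q^\circ$ and $h$, as is usual for a power envelope. When $h=f$, the limit is the power of the Neyman--Pearson test that knows both $\kappa^\circ$ and $u^\circ$.

\section{Generalizations and Remaining Challenges}\label{sec:general}

\subsection{Stratified Observational Studies}

Heng, Shen and Wang (2023) note that their program for general strata has $\sum_i\binom{n_i}{m_i}$ variables. Under the logit model, our approach needs no such enumeration. Put $\kappa_{ij}=\kappa(\mathbf x_{ij})$. Choose $a_{ijk}\ge0$ such that $\sum_{j,k}a_{ijk}z_j(1-z_k)\le1$ for every assignment $z$ in stratum $i$; it suffices that the weights sum to at most one. Define
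\[
e_i(\kappa)=1+\sum_{j,k}a_{ijk}\big\{\Gamma^{-1}Z_{ik}(1-Z_{ij})e^{\kappa_{ij}-\kappa_{ik}}-Z_{ij}(1-Z_{ik})\big\}.
\]
Moving treatment from unit $j$ to unit $k$ multiplies the probability of an assignment by at most $\Gamma e^{\kappa_{ik}-\kappa_{ij}}$, so each term in braces has nonpositive mean. Moreover, $e_i$ is again a nonnegative combination of exponentials of linear functions of $(\kappa,\gamma)$. The proofs of Theorems~\ref{thm:valid} and \ref{thm:convex} therefore apply unchanged, and each $e_i$ costs $O(n_i^2)$ operations. We do not claim optimality for these strata.

\subsection{Matching That Depends on the Treatment Assignments}

Like Heng, Shen and Wang (2023) and Pimentel and Huang (2024), we have so far treated assignments as independent across the matched sets. This can fail for algorithms such as optimal matching, whose output depends on the assignments. Li (2025) avoids the difficulty by conditioning on treatments and permuting outcomes. Combined with that idea, our approach is exact without external data.

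\begin{proposition}\label{prop:any}
Suppose that $H_0$ holds and that units are independent and identically distributed before matching. Let the log odds of treatment given $(\mathbf x,u,Y(0))$ be $\kappa(\mathbf x)+\gamma u$, with $\kappa$ arbitrary. Suppose that the outcome density among controls is $\exp\{\eta(\mathbf x,y)+A(\mathbf x)+B(y)\}$, with $A,B$ arbitrary and $\eta$ in a convex class $\mathcal H$. Let any algorithm that uses only covariates and treatments form disjoint sets with one treated unit each.

Condition on all covariates and treatments, the match, and the sorted outcomes $y_{i(1)}\le\dots\le y_{i(n_i)}$. Let $J_i$ be the permutation that allocates these outcomes to the units, with ties broken at random. Then the $J_i$ are independent and satisfy (\ref{eq:model}), where the index ranges over permutations $\sigma$ and
\[
\kappa_{i\sigma}=\sum_j\eta(\mathbf x_{ij},y_{i(\sigma(j))}).
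\]
Hence Theorems~\ref{thm:valid} and \ref{thm:convex} hold with $\mathcal H$ in place of $\cK$.
\end{proposition}

Canonical generalized linear models correspond to $\eta(\mathbf x,y)=y\beta^\top\psi(\mathbf x)$. The larger of this $p$-value and the one in Section~\ref{sec:method} is valid if either set of assumptions holds.

Two problems remain. One is exact inference after an arbitrary matching algorithm using a treatment model alone. The other is Neyman's weak null, under which the observed outcomes vary with the assignment and so cannot be used to choose the transfer weights.

\section*{Appendix A: Proofs}

\subsection*{A.1: Proof of Proposition~\ref{prop:fail}}

Take $\beta=\gamma/2$ and $M>0$ with $\Gamma^{1+M/2}>\Gamma'$. With probability $\rho$, a pair has covariates $(M,0)$, unmeasured confounders $(1,0)$ and outcomes $(1,0)$. Otherwise it has covariates $(1,0)$, unmeasured confounders $(0,1)$ and outcomes $(0,0)$. The expected treated-minus-control difference in $x$ is
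\[
\rho M\tanh\{\gamma(M+2)/4\}-(1-\rho)\tanh(\gamma/4),
\]
which vanishes for some $\rho\in(0,1)$. For that $\rho$, the expected conditional log likelihood is strictly concave and has derivative zero at coefficient zero. Hence the fitted coefficient tends to zero and the fitted odds tend to one. In each discordant pair, the odds that the treated unit has outcome one are $\Gamma^{1+M/2}>\Gamma'$. By the law of large numbers, both binomial $p$-values tend to zero. \qed

\subsection*{A.2: Proofs of Lemma~\ref{lem:e} and Theorems~\ref{thm:valid} and \ref{thm:convex}}

Under $H_0$, the weights are fixed given $\mathcal F$, so the $e_i(\kappa)$ are independent. They are nonnegative because $\sum_ka_{ijk}\le1$. Drop the index $i$. By (\ref{eq:model}), $p_je^{\kappa_k-\kappa_j}=p_k\Gamma^{u_j-u_k}$, and therefore
\[
E\{e(\kappa)\mid\mathcal F\}=1+\sum_{k,j}p_ka_{kj}\big(\Gamma^{u_j-u_k-1}-1\big)\le1.
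\]
This proves Lemma~\ref{lem:e}. Since $P_\Gamma\ge G\{e(\kappa)\}$ at the true $\kappa$, Theorem~\ref{thm:valid} follows from the result quoted in Step 2.

The vector $(\xi_1,\dots,\xi_I)/\sum_{i=0}^I\xi_i$ is uniform on $\{d\ge0:\sum_id_i\le1\}$, and the event in (\ref{eq:G}) is $\sum_ie_id_i\le1$. Substituting $d_i=\exp(s_i)$ gives
\[
G\{e(\kappa)\}=I!\int_{\mathbb R^I}\exp\Big(\sum_is_i\Big)\,
\mathbf 1\Big\{\sum_i\exp(s_i)\le1,\ \sum_ie_i(\kappa)\exp(s_i)\le1\Big\}\,ds.
\]
By (\ref{eq:e}), both sums in the indicator are nonnegative combinations of exponentials of linear functions of $((\kappa_{ij}),\gamma,s)$. The integrand is thus jointly log-concave. Marginals of log-concave functions are log-concave (Pr\'ekopa, 1973), which proves concavity.

For the computation, let $c_1,\dots,c_{k_0}$ be the positive values of $e_i-1$. Let $d_1,\dots,d_{l_0}$ be the positive values of $1-e_i$, together with one extra value $1$. With independent unit exponentials, put $g(k,l)=\pr(\sum_{i\le k}c_i\xi_i\le\sum_{i\le l}d_i\xi'_i)$. Then $G=g(k_0,l_0)$, and $g(0,l)=1$ and $g(k,0)=0$ for $k,l\ge1$. The memoryless property gives
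\[
g(k,l)=\{d_l\,g(k-1,l)+c_k\,g(k,l-1)\}/(c_k+d_l).\qquad\qed
\]

We record one further bound. Since $\pr(\xi_0\ge t)\le\exp(-t)$ for every real $t$, for positive $e_i$ we have
\begin{equation}\label{eq:product}
G(e)\le E\exp\Big\{-\sum_i(e_i-1)\xi_i\Big\}=\prod_ie_i^{-1}.
\end{equation}

\subsection*{A.3: Proof of Corollary~\ref{cor:mcnemar}}

Here $e_i=1+\Gamma^{-1}\exp(-\Delta_i)$ on $\mathcal A$, $e_i=0$ on the $r$ opposite pairs, and $e_i=1$ on ties. Hence $G=\pr\{\sum_{\mathcal A}\exp(-\Delta_i)\xi_i\le\Gamma U\}$, where $U\sim\operatorname{Gamma}(r+1)$ is independent of the $\xi_i$ in the sum. Discard the indices with $w_i=0$, and take independent $\zeta_i\sim\operatorname{Gamma}(w_i)$. Each $\zeta_i$ is stochastically no larger than $\xi_i$, so
\[
G\le H(\Delta):=\pr\Big\{\sum_i\exp(-\Delta_i)\zeta_i\le\Gamma U\Big\}.
\]
The variables $\log\zeta_i$ and $U$ have log-concave densities, and the event is a convex set in $(\Delta,\log\zeta,U)$. By Pr\'ekopa's theorem, $H$ is log-concave.

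Write $\zeta_i=Sd_i$, where $S\sim\operatorname{Gamma}(k)$ is independent of $d\sim\operatorname{Dirichlet}(w)$. Then $H(\Delta)=E\,\Psi\{\sum_id_i\exp(-\Delta_i)\}$, where $\Psi(t)=\pr(tS\le\Gamma U)$ is smooth and decreasing. At $\Delta=b\mathbf1$, the argument of $\Psi$ is constant. The $i$th partial derivative of $\log H$ there is thus $CE(d_i)=Cw_i/k$, with the same $C\ge0$ for all $i$. By concavity,
\[
\log H(\Delta)\le\log H(b\mathbf1)+(C/k)\sum_iw_i(\Delta_i-b)\le\log H(b\mathbf1).
\]
Finally, $H(b\mathbf1)=\pr(S\le\Gamma e^bU)$, and $S/(S+U)\sim\operatorname{Beta}(k,r+1)$. \qed

\subsection*{A.4: A Lemma on Transfer Weights}

Call $q$ \textit{aligned} with $\bar p=p(\bar\kappa,\bar u)$ if either $\gamma=0$, or $\bar u_j=1$ whenever $q_j>\bar p_j$ and $\bar u_j=0$ whenever $q_j<\bar p_j$.

\begin{lemma}\label{lem:transfer}
(a) Let $q$ be aligned with $\bar p$, let $a=a(\bar p,q)$, and put $\delta=\kappa-\bar\kappa$. If $q_J>0$, the numbers $b_k=\bar p_ka_{kJ}/q_J$ sum to at most one, and
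\begin{equation}\label{eq:identity}
e(\kappa)=\frac{q_J}{\bar p_J}\Big[1+\sum_kb_k\{\exp(\delta_k-\delta_J)-1\}\Big].
\end{equation}
With $L(\delta)=\sum_kb_k(\delta_k-\delta_J)$, we have
\begin{gather}
\log e(\kappa)\ge\log(q_J/\bar p_J)+L(\delta),\label{eq:jensen}\\
E_q\{L(\delta)\mid W\}=\sum_{k,j}\bar p_ka_{kj}(\delta_k-\delta_j)=\sum_j(\bar p_j-q_j)\delta_j.\label{eq:flow}
\end{gather}
(b) Suppose that $(\bar\kappa,\bar u)$ attains $D_I$, or attains $D(\Gamma)$ under Assumption~\ref{as:iid}. Then $q$ is aligned with $\bar p$. For every $\kappa\in\cK$, the sum of (\ref{eq:flow}) over sets in the first case, and its expectation in the second, is nonnegative.
\end{lemma}

\begin{proof}
If $q_J\le\bar p_J$, all $b_k$ vanish and $e(\kappa)=1-(\bar p_J-q_J)/\bar p_J$. If $q_J>\bar p_J$, all $a_{Jk}$ vanish and $\sum_kb_k=1-\bar p_J/q_J$. In this case, alignment gives $\Gamma^{-1}\exp(\bar\kappa_k-\bar\kappa_J)=\bar p_k/\bar p_J$ whenever $a_{kJ}>0$. Both cases yield (\ref{eq:identity}). Jensen's inequality gives (\ref{eq:jensen}). The matrix $(\bar p_ka_{kj})$ has row sums $(\bar p_k-q_k)_+$ and column sums $(q_j-\bar p_j)_+$, which gives (\ref{eq:flow}).

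For (b), the derivative of $\KL(q\,\|\,p)$ with respect to $\kappa_j+\gamma u_j$ is $p_j-q_j$. Optimality in each $u_j\in[0,1]$ gives alignment. Optimality along $\bar\kappa+s\delta\in\cK$, $0\le s\le1$, gives the last claim. Differentiation under the expectation is allowed because $\delta$ is bounded.
\end{proof}

\subsection*{A.5: Proof of Theorem~\ref{thm:finite}}

The law $\prod_i\bar p_i$ is a null law, obtained by setting both potential outcomes equal to the outcomes in $W_i$. Hence $E_{\bar p}(P^{-s})\le1/(1-s)$ for $0<s<1$. The variational inequality for relative entropy gives $sE_q(-\log P)\le D_I-\log(1-s)$. Taking $s=(D_I+1)/(D_I+2)$ proves the upper bound.

By (\ref{eq:product}), (\ref{eq:jensen}) and Lemma~\ref{lem:transfer}(b),
\[
-\log P_\Gamma\ge\sum_i\log\frac{q_{iJ_i}}{\bar p_{iJ_i}}-\sup_{\kappa}\sum_i\{E_qL_i(\kappa-\bar\kappa)-L_i(\kappa-\bar\kappa)\}.
\]
The first term has mean $D_I$. In the second, the part involving $\bar\kappa$ has mean zero and does not depend on $\kappa$. By symmetrization, the supremum has mean at most $2E\sup_\kappa\sum_i\varepsilon_iL_i(\kappa)$. Given the $J_i$, each $L_i(\kappa)$ is a convex combination of the differences $\kappa_{ik}-\kappa_{iJ_i}$, with the leftover mass placed on $k=J_i$. The expected supremum is convex in these coefficients, so it is largest at a vertex, where it is at most $R_I$. \qed

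\subsection*{A.6: Proof of Theorem~\ref{thm:slope}}

Validity follows from Theorem~\ref{thm:valid} and $\sum_l1/\{l(l+1)\}=1$. Write $D=D(\Gamma)$.

\textit{The infimum defining $D$ is attained.} Its objective is finite and Lipschitz in the supremum norm, which settles case (b) of Assumption~\ref{as:iid}. In case (a), a set of size $n$ satisfies
\[
\KL\{q\,\|\,p(\kappa,u)\}\ge\sum_jq_j(\max_k\kappa_k-\kappa_j)-\gamma-\log n.
\]
The expectation of the sum is continuous and positively homogeneous in $\beta$. It vanishes only when $\kappa_j$ is almost surely constant in $j$, and those directions do not affect the objective. The objective is therefore coercive on their orthogonal complement. Let $\bar\kappa$ be a minimizer. For each $W$, the minimizing $\bar p$ is unique by strict convexity modulo constants. It is therefore continuous in $(q,\bar\kappa)$, and so measurable. It is also bounded away from zero.

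\textit{Part (b).} Keeping the law of $W$ and replacing $q$ by $\bar p$ gives a null law. Put $\Lambda=\sum_i\log(q_{iJ_i}/\bar p_{iJ_i})$, so that $\Lambda/I\to D$ under the alternative. A change of measure and validity give
\[
\pr\{P_I\le e^{-I(D+\epsilon)}\}\le\pr\{\Lambda>I(D+\epsilon/2)\}+e^{I(D+\epsilon/2)}e^{-I(D+\epsilon)}\to0.
\]

\textit{Part (a).} By (b), only the lower bound is needed. Let $\bar a=a(\bar p,q)$, and let $\bar e(\kappa)$ be (\ref{eq:e}) for these weights. Fix $\lambda,\epsilon\in(0,1)$ and define the convex function $F(\kappa)=E\log\{1-\lambda+\lambda\bar e(\kappa)\}$. By concavity of the logarithm and Lemma~\ref{lem:transfer},
\[
F(\kappa)\ge\lambda E\log\bar e(\kappa)\ge\lambda D\qquad(\kappa\in\cK).
\]
The list contains rules $a$ with row sums at most $\lambda$ that approximate $\lambda\bar a$ arbitrarily well in $L^1$. To obtain them, average $\lambda\bar a$ over fine dyadic cubes, keep finitely many cubes, and round down. For such a rule, (\ref{eq:e}) is at least
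\[
\tilde e(\kappa)=1-\sum_ka_{Jk}+\Gamma^{-1}\sum_k\min(a_{kJ},\lambda\bar a_{kJ})\exp(\kappa_k-\kappa_J)\ge1-\lambda.
\]
Put $F_I(\kappa)=I^{-1}\sum_i\log\tilde e_i(\kappa)$, which is convex. Let $\mathcal B\subset\cK$ be compact. As $a\to\lambda\bar a$ in $L^1$, $E\log\tilde e$ converges to $F$ uniformly on $\mathcal B$. For fixed $a$, $\log\tilde e$ is bounded on $\mathcal B$ and $2$-Lipschitz in $\kappa$. The strong law on finite nets then shows that $F_I\to E\log\tilde e$ uniformly on $\mathcal B$. Hence there is a listed rule for which, almost surely,
\begin{equation}\label{eq:uniform}
\sup_{\mathcal B}|F_I-F|\le\epsilon\quad\text{for all large }I.
\end{equation}
In case (b), take $\mathcal B=\cK$ to obtain $\inf_{\cK}F_I\ge\lambda D-\epsilon$.

In case (a), let $V$ be the orthogonal complement of
\begin{equation}\label{eq:flat}
\{\beta:\text{almost surely, }\kappa_k=\kappa_j\text{ whenever }\bar a_{kj}>0\}.
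\end{equation}
Almost surely, $F$ and $F_I$ depend only on the projection of $\beta$ onto $V$. If $V=\{0\}$, take $\mathcal B=\{0\}$. Otherwise, let $v\in V$ be nonzero and let $\delta=v^\top\psi$. Lemma~\ref{lem:transfer}(b), applied to $\delta$ and $-\delta$, gives $E\sum_{k,j}\bar p_k\bar a_{kj}(\delta_k-\delta_j)=0$. The terms are not all almost surely zero. Since every $q_j>0$, there is thus positive probability that some $k$ has $\bar a_{kJ}>0$ and $\delta_k>\delta_J$. By Fatou's lemma, $F(sv)\to\infty$ as $s\to\infty$. A finite convex function that diverges along every ray is coercive. Choose a ball $\mathcal B\subset V$, centered at zero, on whose boundary $F>F(0)+2$. By (\ref{eq:uniform}) and convexity, $F_I$ eventually attains its infimum in $\mathcal B$. Again $\inf_{\cK}F_I\ge\lambda D-\epsilon$.

If the chosen rule has index $l$, then (\ref{eq:product}) gives, for $I\ge l$,
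\[
-I^{-1}\log P_\Gamma^{\rm ad}\ge\inf_{\cK}F_I-I^{-1}\log\{l(l+1)\}.
\]
Let $I\to\infty$, then $\epsilon\downarrow0$ and $\lambda\uparrow1$.

\textit{Part (c).} If $D=0$, then $q=\bar p$ almost surely. The range of $\log q_j-\bar\kappa_j$ is then at most $\gamma$, so $\Gamma\ge\widetilde\Gamma$. Thus $\Gamma<\widetilde\Gamma$ implies $D>0$, and (a) gives consistency. Conversely, let $\Gamma\ge\widetilde\Gamma$ and $\epsilon>0$. Some $\kappa$ makes the range of $\log q_j-\kappa_j$ at most $\gamma+\epsilon$ almost surely. Some $u$ then makes the range of $\log q_j-\kappa_j-\gamma u_j$ at most $\epsilon$, so $D\le\epsilon$. Hence $D=0$, and the observed data have a null law. \qed

\subsection*{A.7: Proof of Theorem~\ref{thm:local}}

For bounded $g\in\mathcal L$, tilting $p^\circ$ by $\exp(g/\sqrt I)$ gives, by Taylor expansion, the log likelihood ratio
\[
I^{-1/2}\sum_ig_{J_i}(W_i)-\|g\|^2/2+o_p(1)
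\]
under $Q^\circ$. Contiguity and Le Cam's third lemma therefore apply (van der Vaart, 1998, Chapter 6).

\textit{The upper bound.} Let $t$ be the centered version of an element of (\ref{eq:cone}). By convexity, tilting by $t/\sqrt I$ gives a null law once $I\ge s^2$. The Neyman--Pearson test of that law against $Q_I$ has limiting power $\Phi(\|h-t\|-z_\alpha)$. The infimum of $\|h-t\|$ over such $t$ is $\|f\|$.

\textit{Properties of $f$.} Write $\kappa_j=\beta^\top\psi_j$, absorbing the sign in (\ref{eq:model}) into $\psi_j$. Put $Ag=E^\circ(g_J\psi_J)$. Let $\mathcal C\subset\mathcal L$ be the cone of functions with $g_j\le0$ unless $u_j^\circ=1$, and $g_j\ge0$ unless $u_j^\circ=0$. If $\gamma=0$, let $\mathcal C=\mathcal L$. By (\ref{eq:cone}), the polar cone of $\mathcal T$ is $\{g\in\mathcal C:Ag=0\}$. By Moreau's decomposition, $f$ is the projection of $h$ onto this polar cone, and $E^\circ(fh)=\|f\|^2$.

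To show that $f$ is bounded, suppose first that the convex cone $A\mathcal C\subset\mathbb R^K$ is not a subspace. Then some $v$ has $v^\top Ag\le0$ on $\mathcal C$, without equality throughout. The cone $\mathcal C$ is closed under multiplication by indicator functions of $W$, so $E^\circ(g_Jv^\top\psi_J\mid W)\le0$ for all $g\in\mathcal C$. This conditional mean must vanish when $Ag=0$. Add its vanishing to the definition of $\mathcal C$. Doing so preserves the polar cone and closure under indicators, and lowers the dimension of $A\mathcal C$. After at most $K$ such steps, $A\mathcal C$ is a subspace.

The function $y\mapsto\inf\{\|g-h\|^2/2:g\in\mathcal C,\ Ag=y\}$ is then finite and convex on that subspace, so it has a subgradient at zero. Consequently $f$ minimizes $\|g-\tilde h\|$ over $\mathcal C$, where $\tilde h$ is the centered version of $h+v^\top\psi_J$ for some vector $v$. We must have $E^\circ(f^2\mid W)\le4E^\circ(\tilde h^2\mid W)$ almost surely, since replacing $f$ by zero where this fails would reduce the distance. As $\tilde h$ is bounded and $p^\circ$ is bounded away from zero, $f$ is bounded.

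\textit{Attainment.} The vector $q=p^\circ(1+cf)$ is positive and aligned with $p^\circ$. Write $f_i=f_{J_i}(W_i)$ and $\kappa^\circ=\beta^{\circ\top}\psi$. By (\ref{eq:identity}), $e_i(\beta^\circ)=1+cf_i$. By (\ref{eq:identity}) and (\ref{eq:flow}), $E^\circ\nabla e_i(\beta^\circ)=-cAf=0$.

Take the $\xi_i$ independent of the data, and put $M(\beta)=\sum_i\xi_i\{e_i(\beta)-1\}$. This convex function almost surely depends only on the projection of $\beta$ onto $V$, defined through (\ref{eq:flat}) with the present weights. Under $Q^\circ$, its gradient at $\beta^\circ$ is $O_p(\sqrt I)$. Its Hessian at $\beta^\circ$, divided by $I$, converges to
\[
E^\circ\sum_{k,j}p_k^\circ a_{kj}(\psi_k-\psi_j)(\psi_k-\psi_j)^\top,
\]
which is positive definite on $V$. Since $\psi$ is bounded, the Hessian within distance one of $\beta^\circ$ is at least a fixed multiple of the Hessian at $\beta^\circ$. Thus for some $c'>0$, with probability tending to one,
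\[
M(\beta^\circ+v)-M(\beta^\circ)\ge-\|\nabla M(\beta^\circ)\|\,\|v\|+c'I\|v\|^2\qquad(v\in V,\ \|v\|\le1).
\]
With probability tending to one, the right side is positive on the unit sphere, and convexity then places the infimum of $M$ inside the ball. It follows that $M(\beta^\circ)-\inf M=O_p(1)$.

Writing $\pr_\xi$ for probability given the data, we have
\[
\pr_\xi\{M(\beta^\circ)\le\xi_0\}\le P_\Gamma\le\pr_\xi\{\inf M\le\xi_0\}.
\]
Put $S_I=I^{-1/2}\sum_if_i$. Then $M(\beta^\circ)/(c\sqrt I)=S_I+I^{-1/2}\sum_i(\xi_i-1)f_i$. Given the data, the last sum is asymptotically $N(0,\|f\|^2)$ by Lindeberg's theorem. By Markov's inequality, the conditional probability that $\xi_0+M(\beta^\circ)-\inf M$ exceeds $\epsilon\sqrt I$ tends to zero in probability, for each $\epsilon>0$. Hence
\[
P_\Gamma=\Phi(-S_I/\|f\|)+o_p(1)
\]
under $Q^\circ$, and by contiguity under $Q_I$. Under $Q_I$, Le Cam's third lemma gives $S_I\to N(\|f\|^2,\|f\|^2)$ in distribution. The stated power follows. \qed

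\subsection*{A.8: Proof of Proposition~\ref{prop:any}}

Let $\pi$ be the treatment probability given $(\mathbf x,u,Y(0))$. Given $(\mathbf x,Y(0)=y)$, the odds of treatment are
\[
\frac{E\{(1-\pi)\,e^{\kappa(\mathbf x)}\Gamma^u\mid\mathbf x,y\}}{E(1-\pi\mid\mathbf x,y)}=e^{\kappa(\mathbf x)}\Gamma^{v(\mathbf x,y)}
\]
for some $v(\mathbf x,y)\in[0,1]$. By Bayes' rule and $H_0$, the treated outcome density equals the control density times $\Gamma^{v(\mathbf x,y)}$ times a function of $\mathbf x$.

Given all covariates and treatments, the outcomes are independent, and the match carries no further information about them. Conditioning on the sorted outcomes within disjoint sets preserves independence across sets. Label the treated unit $1$. The factors that involve only $\mathbf x$ or only $y$ are the same for all permutations, so
\[
\pr(J_i=\sigma\mid\cdot)\propto\exp\{\kappa_{i\sigma}+\gamma\,v(\mathbf x_{i1},y_{i(\sigma(1))})\}.
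\]
This is (\ref{eq:model}). Since $\kappa_{i\sigma}$ is linear in $\eta$, Appendix A.2 applies. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. \textit{J. Amer. Statist. Assoc.} 89, 1012--1016.

Ding, P., VanderWeele, T. J. and Robins, J. M. (2017). Instrumental variables as bias amplifiers with general outcome and confounding. \textit{Biometrika} 104, 291--302.

Gaffke, N. (2005). Three test statistics for a nonparametric one-sided hypothesis on the mean of a nonnegative variable. \textit{Math. Methods Statist.} 14, 451--467.

\textit{Gaffke likelihood ratio test and universal inference} (2026). arXiv:2612.37368.

Gr\"unwald, P., de Heide, R. and Koolen, W. (2024). Safe testing. \textit{J. R. Stat. Soc. B} 86, 1091--1128.

Guo, K. and Rothenh\"ausler, D. (2023). On the statistical role of inexact matching in observational studies. \textit{Biometrika} 110, 631--644.

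Heng, S., Shen, Y. and Guo, Z. (2026). Propensity score propagation: A general framework for design-based inference with unknown propensity scores. arXiv:2601.13150.

Heng, S., Shen, Y. and Wang, P. (2023). Reconciling overt bias and hidden bias in sensitivity analysis for matched observational studies. arXiv:2311.11216.

Huber, P. J. (1965). A robust version of the probability ratio test. \textit{Ann. Math. Statist.} 36, 1753--1758.

Jin, Y. (2026). When does inexact matching ensure balance and inference without adjustment? arXiv:2610.10873.

Li, X. (2025). Sensitivity analysis for observational studies with flexible matched designs. arXiv:2411.10623.

Pimentel, S. D. and Huang, Y. (2024). Covariate-adaptive randomization inference in matched designs. \textit{J. R. Stat. Soc. B} 86, 1312--1338.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \textit{Acta Sci. Math. (Szeged)} 34, 335--343.

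Rosenbaum, P. R. (1984). Conditional permutation tests and the propensity score in observational studies. \textit{J. Amer. Statist. Assoc.} 79, 565--574.

Rosenbaum, P. R. (1987). Sensitivity analysis for certain permutation inferences in matched observational studies. \textit{Biometrika} 74, 13--26.

Rosenbaum, P. R. (2002). \textit{Observational Studies}, 2nd ed. Springer.

Rosenbaum, P. R. (2004). Design sensitivity in observational studies. \textit{Biometrika} 91, 153--164.

Rosenbaum, P. R. (2015). Bahadur efficiency of sensitivity analyses in observational studies. \textit{J. Amer. Statist. Assoc.} 110, 205--217.

S\"avje, F. (2022). On the inconsistency of matching without replacement. \textit{Biometrika} 109, 551--558.

Sohl-Dickstein, J., Battaglino, P. and DeWeese, M. R. (2011). Minimum probability flow learning. \textit{Proc. 28th International Conference on Machine Learning}.

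van der Vaart, A. W. (1998). \textit{Asymptotic Statistics}. Cambridge University Press.

Vlassis, N. and Thomas, P. S. (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.

Wasserman, L., Ramdas, A. and Balakrishnan, S. (2020). Universal inference. \textit{Proc. Natl. Acad. Sci.} 117, 16880--16890.

\endgroup
\end{document}
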